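\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof that random interlacements with small intensity do not separate large sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
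We consider random interlacements on $\Z^d$, $d\ge5$, at a small level $u$. Teixeira \cite{T11} proved that the probability that the interlacement separates two macroscopic connected subsets of a cube is stretched exponentially small in the size of the cube. We give a short proof of this theorem, which also yields an exponential bound. We show that separation forces a long $*$-path of sites around which the interlacement is not straight. A box crossed by such a path must be visited either twice or by an atypical random walk excursion, and one exponential moment controls both possibilities.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This article concerns the model of random interlacements, due to Sznitman \cite{Sz10}. The interlacement $\I^u$ at level $u>0$ is the set of sites of $\Z^d$, $d\ge3$, visited by a Poisson cloud of doubly infinite random walk paths whose intensity is proportional to $u$. Its law is determined by the identity $\PP[\I^u\cap K=\varnothing]=\exp(-u\capa(K))$ for finite $K\subset\Z^d$. The vacant set $\V^u=\Z^d\setminus\I^u$ percolates below a critical level $u_*\in(0,\infty)$ and does not percolate above it, see \cite{Sz10} and \cite{SS}.

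In order to study the finite components of $\V^u$, Teixeira proved in \cite{T11}, Theorem~3.2, that for $d\ge5$ and small $u$ the interlacement is very unlikely to separate two macroscopic connected subsets of a cube. Here two sets are separated when no vacant path joins their boundaries, see Definition~\ref{def:separate}. We give a short proof of this theorem in a stronger form. Theorem~\ref{th:main} below says that, for $d\ge5$ and $u\le\bar u(d)$,
\begin{equation}
\label{eq:intro}
\PP\left[
\begin{array}{c}
\text{$\I^u$ separates in $B(0,N)$ two connected subsets}\\
\text{of $B(0,N)$ whose diameters are at least $D$}
\end{array}
\right]\le c_1N^de^{-c_2D}.
\end{equation}
With $D=\gamma N$ this gives Teixeira's bound, with any stretching exponent $\alpha<1$ (Corollary~\ref{cor:teixeira}). It also shows that the diameter of a finite vacant cluster has an exponential tail (Corollary~\ref{cor:diam}).

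Let us place \eqref{eq:intro} among later results. Local uniqueness of large vacant clusters was proved for all $d\ge3$ and small $u$ by Drewitz, R\'ath and Sapozhnikov \cite{DRS}, and for all $u<u_*$ by Goswami, Rodriguez and Shulzhenko \cite{GRSh}. These theorems deal with connected subsets of $\V^u$. In \eqref{eq:intro} the two sets are arbitrary, and may for instance lie inside $\I^u$. For this stronger kind of statement we know of no earlier proof other than that of \cite{T11}.

\medskip

We now explain the argument. Call a site of $\I^u$ \emph{crowded} if, within distance one of it, $\I^u$ is not contained in a straight line. There are three ingredients:
\begin{itemize}
\item[i)] separation produces a long $*$-path of crowded sites;
\item[ii)] a $*$-path of diameter $8\ell2^n$ contains $2^n$ sites that are spread out at scale $\ell$, and these can be chosen in at most $(c\ell^{d-1})^{2^n}$ ways;
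\item[iii)] with high probability, a single random walk run up to distance $\ell r$ creates no crowded $*$-path of diameter $r$, when $r$ is large.
\end{itemize}
We apply ii) to the boxes of size $r$ met by the path in i). Each of the $2^n$ selected boxes contains a crowded $*$-path of diameter $r$. So it receives either two excursions of the interlacement trajectories, or one excursion that creates such a path by itself. When $u$ is small, each excursion costs a factor $c\ell^{-(d-2)}$, which bounds the probability that a walk comes back to the selected boxes. By iii), for large $r$ the exceptional excursions are so rare that we may count them twice. Every box therefore costs $c\ell^{-2(d-2)}$, and this beats the entropy $c\ell^{d-1}$ once $\ell$ is large.

The proof in \cite{T11} shows that the separation event itself cascades from one scale to the next. It then conditions on the endpoints of all excursions, and proves that $200$ conditioned walks are unlikely to separate. That last step uses the Harnack inequality, an estimate on the mutual distance of the walks, and a construction of detours around the filled pieces of their ranges. None of this is needed here. By i) we only have to coarse grain a path, and by the count above we only have to understand one unconditioned walk.

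Several ideas are borrowed. The use of cut times in iii), and the competition between returns and entropy, come from \cite{T11}. Cut times in dimensions $d\ge5$ go back to Erd\H{o}s and Taylor \cite{ET}, see also \cite{La}. The extraction of a dyadic tree from a path appears in \cite{Sz12}, and our generating function computation follows the one in R\'ath's short proof that $u_*>0$, see \cite{Ra}, Section~5. Scales whose ratio tends to $2$ were used to obtain exponential decay by Popov and Teixeira \cite{PT}, and ii) is a simple variant of the coarse graining of Goswami, Rodriguez and Severo \cite{GRSe}, Proposition~4.3. What we add is the reduction i) and the double counting of exceptional excursions.

\medskip

The plan of the article is the following. Section~\ref{sec:review} fixes notation and lists the standard facts that we use. Section~\ref{sec:main} contains the main theorem and its two corollaries. In Section~\ref{sec:proof} we state i)--iii) precisely and deduce the theorem from them. The deterministic ingredients i) and ii) are proved in Section~\ref{sec:coarse}, and iii) is proved in Section~\ref{sec:single}.

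Unless another dependence is indicated, constants are positive and depend on $d$ alone. Numbered constants keep their value, while $c$ and $c'$ may vary between occurrences.

\section{Notation and a brief review}
\label{sec:review}

We write $|\cdot|$ for the $l^\infty$ norm, and use it to measure distances and diameters. We set $B(x,r)=\{y\in\Z^d;\,|y-x|\le r\}$, and $\#K$ is the cardinality of $K$. Two sites are neighbors if their $l^1$ distance is $1$, and $*$-neighbors if their $l^\infty$ distance is $1$. This defines paths and connected sets, respectively $*$-paths and $*$-connected sets. A path may consist of one site, and we often identify it with its range. The boundary $\partial A$ consists of the sites outside $A$ with a neighbor in $A$, and $\overline A=A\cup\partial A$.

We need the following classical fact on boundaries. It goes back to \cite{DP}, and a short proof by a parity argument is given in \cite{Ti}, Lemma~2.

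\begin{lemma}
\label{lem:boundary}
Let $B\subset\Z^d$ be a cube and $H\subset B$. If $H$ and $B\setminus H$ are connected, then $\partial H\cap B$ is $*$-connected.
\end{lemma}

Let $P_x$ be the law of the simple random walk $(X_n)_{n\ge0}$ started at $x$, and $E_x$ its expectation. We write $X_I=\{X_n;\,n\in I\}$, and denote by $H_K$ and $T_K$ the entrance time in $K$ and the exit time from $K$. For $d\ge3$,
\begin{align}
\label{eq:heat}
P_0[X_n=x]&\le cn^{-d/2} &&(n\ge1,\ x\in\Z^d),\\
\label{eq:hit}
P_y[H_{B(z,\rho)}<\infty]&\le c\,(\rho/|y-z|)^{d-2} &&(\rho\ge1,\ y\ne z).
\end{align}
The first bound follows from the local limit theorem, and the second from the asymptotics of the Green function and optional stopping, see \cite{La}, Theorems~1.2.1 and~1.5.4.

For a finite non-empty set $K$, the equilibrium measure is $e_K(x)=P_x[X_n\notin K\text{ for all }n\ge1]$, $x\in K$. Its total mass is $\capa(K)$, so that $\capa(K)\le\#K$. Let $J$ be a Poisson variable with mean $u\capa(K)$, and let $X^1,X^2,\dots$ be simple random walks with initial law $e_K/\capa(K)$, all independent. Then
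\begin{equation}
\label{eq:poisson}
\I^u\cap K\quad\text{has the same law as}\quad K\cap\bigcup_{i=1}^{J}X^i_{[0,\infty)},
\end{equation}
see \cite{Sz10}, Proposition~1.3, or \cite{Ra}, Section~2.2. This is the only property of random interlacements that we use.

\section{The main result and two consequences}
\label{sec:main}

The notion of separation is that of \cite{T11}, Definition~3.1.

\begin{definition}
\label{def:separate}
Let $A_1,A_2,U,B\subset\Z^d$. The set $U$ \emph{separates $A_1$ and $A_2$ in $B$} if $\overline{A_1}\cap A_2=\varnothing$ and no path in $B\setminus U$ goes from $\partial A_1$ to $\partial A_2$.
\end{definition}

\begin{theorem}
\label{th:main}
$(d\ge5)$ There are $\bar u,c_1,c_2>0$, depending only on $d$, such that for all $u\le\bar u$, $N\ge1$ and $D>0$,
\begin{equation}
\label{eq:main}
\PP\left[
\begin{array}{c}
\text{$\I^u$ separates in $B(0,N)$ some connected sets}\\
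\text{$A_1,A_2\subset B(0,N)$ with $\diam(A_1),\diam(A_2)\ge D$}
\end{array}
\right]\le c_1N^de^{-c_2D}.
\end{equation}
\end{theorem}

The proof is given in the next section. Our first consequence is Theorem~3.2 of \cite{T11}, which asserts the bound below for some $\alpha>0$, with a constant depending on $d$ in front of $N^\alpha$.

\begin{corollary}
\label{cor:teixeira}
$(d\ge5)$ Let $\alpha,\gamma\in(0,1)$. For all $u\le\bar u$ and $N\ge1$,
\[
\PP\left[
\begin{array}{c}
\text{$\I^u$ separates in $B(0,(1+\gamma)N)$ some connected sets}\\
\text{$A_1,A_2\subset B(0,N)$ with $\diam(A_1),\diam(A_2)\ge\gamma N$}
\end{array}
\right]<c(d,\alpha,\gamma)\,e^{-N^\alpha}.
\]
\end{corollary}

\begin{proof}
Sets separated in $B(0,(1+\gamma)N)$ are also separated in the smaller cube $B(0,N)$. Apply \eqref{eq:main} with $D=\gamma N$, and note that $N^d\exp(N^\alpha-c_2\gamma N)$ is bounded in $N$.
\end{proof}

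Let $\mathcal C_0^u$ be the component of the origin in $\V^u$. The next bound has the same order as the lower bound in \cite{T11}, Theorem~3.5. Exponential decay of finite connections is known for all $d\ge4$ and $u\ne u_*$, by a much longer argument, see \cite{GRSh}.

\begin{corollary}
\label{cor:diam}
$(d\ge5)$ For $u\le\bar u$ and $N\ge1$, one has $\PP[N\le\diam(\mathcal C_0^u)<\infty]\le ce^{-c'N}$.
\end{corollary}

\begin{proof}
Suppose that $\diam(\mathcal C_0^u)=k$. Since $\partial\mathcal C_0^u\subset\I^u$, the interlacement separates $\mathcal C_0^u$ from a face of $B(0,k+2)$ in this cube. By \eqref{eq:main}, this has probability at most $c_1(k+2)^de^{-c_2k}$. Now sum over $k\ge N$.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

We first give precise forms of the three ingredients, leaving their proofs to Sections~\ref{sec:coarse} and~\ref{sec:single}.

\begin{definition}
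\label{def:crowded}
A site $x\in U\subset\Z^d$ is \emph{crowded in $U$} if $U\cap B(x,1)$ is not contained in a line through $x$ parallel to a coordinate axis. The set $U$ is \emph{$r$-crowded} if some $*$-path of diameter at least $r$ consists of sites crowded in $U$.
\end{definition}

Both properties are preserved when $U$ is enlarged.

\begin{proposition}
\label{prop:wall}
$(d\ge3)$ Let $N\ge1$, and suppose that $U$ separates in $B(0,N)$ two connected sets $A_1,A_2\subset B(0,N)$ of diameter at least $D>0$. Then $B(0,N)$ contains a $*$-connected set $S$ of diameter at least $D$, all of whose sites are crowded in $U$.
\end{proposition}

We say that a finite set $M\subset\Z^d$ is \emph{$\ell$-sparse} if
\begin{equation}
\label{eq:sparse}
\sum_{x'\in M\setminus\{x\}}|x-x'|^{2-d}\le\ell^{2-d}\qquad\text{for every }x\in M.
\end{equation}
In particular, distinct sites of $M$ are then at distance at least $\ell$.

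\begin{proposition}
\label{prop:tree}
$(d\ge4)$ For all integers $\ell\ge1$ and $n\ge0$, there is a family $\M_n$ of $\ell$-sparse sets of cardinality $2^n$, with $\#\M_n\le(c_3\ell^{d-1})^{2^n}$, such that every $*$-path from the origin to a site at distance at least $8\ell2^n$ contains a member of $\M_n$.
\end{proposition}

\begin{proposition}
\label{prop:single}
$(d\ge5)$ For every $\ell\ge1$,
\[
\lim_{r\to\infty}P_0\big[X_{[0,T_{B(0,\ell r)}]}\text{ is $r$-crowded}\big]=0.
\]
\end{proposition}

Given an integer $r\ge1$, we attach to each $x\in\Z^d$ the box $C_x=B(rx,2r)$, and call $x$ \emph{bad} if $\I^u\cap C_x$ is $r$-crowded. The next lemma is where the cost $\ell^{-2(d-2)}$ appears.

\begin{lemma}
\label{lem:bad}
$(d\ge5)$ For every large enough even integer $\ell$, there are an integer $r\ge1$ and $\bar u>0$ such that, for all $u\le\bar u$ and all non-empty $\ell$-sparse sets $M$,
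\begin{equation}
\label{eq:bad}
\PP[\text{all sites of $M$ are bad}]\le\big(c_4\ell^{-2(d-2)}\big)^{\#M}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\ell\ge6$ and put $\Sigma=\bigcup_{x\in M}C_x$. For distinct $x,x'\in M$ and $y\in B(rx,\ell r/2)$,
\begin{equation}
\label{eq:far}
|y-rx'|\ge r|x-x'|-\ell r/2\ge r|x-x'|/2\ge3r.
\end{equation}
Thus $B(rx,\ell r/2)$ meets none of the boxes $C_{x'}$, $x'\in M\setminus\{x\}$. Moreover, if $x\in M$ and $|y-rx|=\ell r/2$, then \eqref{eq:hit}, \eqref{eq:far} and \eqref{eq:sparse} give
\begin{equation}
\label{eq:return}
P_y[H_\Sigma<\infty]\le c\ell^{2-d}+c\sum_{x'\in M\setminus\{x\}}|x-x'|^{2-d}\le c_5\ell^{2-d}.
\end{equation}
Set $\theta=\ell^{d-2}/(4c_5)$, and assume that $\ell$ is large enough for $\theta\ge1$ to hold. Since $c_5$ does not depend on $r$, we can now use Proposition~\ref{prop:single} to fix $r$ so that
\begin{equation}
\label{eq:rchoice}
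P_0\big[X_{[0,T_{B(0,\ell r)}]}\text{ is $r$-crowded}\big]\le1/\theta.
\end{equation}

Consider a walk started in $\Sigma$, and let $R_1=0$. If $R_k<\infty$, then $X_{R_k}\in C_x$ for a unique $x\in M$. Let $D_k$ be the first later time at which the walk is at distance $\ell r/2$ from $rx$, and let $R_{k+1}$ be the first time after $D_k$ at which it is in $\Sigma$. We call the piece between times $R_k$ and $D_k$ an \emph{excursion at $x$}. By \eqref{eq:far}, every visit to $C_x$ takes place during an excursion at $x$. The \emph{score} of the $k$-th excursion is
\[
s_k=\begin{cases}
2&\text{if $X_{[R_k,D_k]}$ is $r$-crowded},\\
1&\text{otherwise}.
\end{cases}
\]
Let $F(X)$ be the sum of the scores of all the excursions, which are finitely many by transience.

An excursion stays within distance $\ell r$ of its starting point. Hence, for every $y\in\Sigma$, \eqref{eq:rchoice} yields $E_y[\theta^{s_1}]\le\theta+\theta^2/\theta=2\theta$. By the strong Markov property at $D_1$ and \eqref{eq:return},
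\[
E_y[\theta^{s_1};R_2<\infty]\le2\theta\cdot c_5\ell^{2-d}=1/2.
\]
Applying the strong Markov property at the times $R_k$, we obtain
\begin{equation}
\label{eq:moment}
E_y[\theta^{F(X)}]\le\sum_{k\ge1}E_y[\theta^{s_1+\dots+s_k};R_k<\infty]\le\sum_{k\ge1}2^{-(k-1)}\cdot2\theta=4\theta.
\end{equation}

Now realize $\I^u\cap\Sigma$ as in \eqref{eq:poisson}, and let $Z=\sum_{i=1}^JF(X^i)$. If $x\in M$ is bad, then $\I^u\cap C_x$ is non-empty, so the walks $X^1,\dots,X^J$ make at least one excursion at $x$. If they make exactly one, its range contains $\I^u\cap C_x$ and is therefore $r$-crowded. In either case the scores of the excursions at $x$ add up to at least $2$. Consequently,
\[
\PP[\text{all sites of $M$ are bad}]\le\PP[Z\ge2\,\#M]\le\theta^{-2\,\#M}\,\mathbb E[\theta^Z]\le\theta^{-2\,\#M}\exp\big(4\theta u\capa(\Sigma)\big),
\]
where the last step uses \eqref{eq:moment} and the generating function of $J$. Finally, $\capa(\Sigma)\le(4r+1)^d\,\#M$. With $\bar u=(4\theta(4r+1)^d)^{-1}$, the right-hand side is at most $(e\theta^{-2})^{\#M}$ for $u\le\bar u$. This is \eqref{eq:bad} with $c_4=16ec_5^2$.
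\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $d-1<2(d-2)$, we can fix an even $\ell$ to which Lemma~\ref{lem:bad} applies and such that
\begin{equation}
\label{eq:lchoice}
c_3\ell^{d-1}\cdot c_4\ell^{-2(d-2)}\le1/2.
\end{equation}
Take $r$ and $\bar u$ from the lemma, and set $c_1=3^d$ and $c_2=(\log2)/(16\ell r)$. If $D<8\ell r$, the right-hand side of \eqref{eq:main} exceeds $1$. Otherwise, choose $n\ge0$ with $8\ell r2^n\le D<16\ell r2^n$.

Suppose that the event in \eqref{eq:main} occurs, and let $S$ be the set given by Proposition~\ref{prop:wall} for $U=\I^u$. Consider $y\in S$ and $x=\lfloor y/r\rfloor$, the integer part being taken in each coordinate. As $\diam(S)\ge2r$, there is a $*$-path in $S\cap B(y,r)$ from $y$ to a site at distance $r$. Since $B(y,r+1)\subset C_x$, the sites of this $*$-path are crowded in $\I^u\cap C_x$. Therefore $x$ is bad.

It follows that $\{\lfloor y/r\rfloor;\,y\in S\}$ is a $*$-connected set of bad sites, contained in $B(0,N)$ and of diameter at least $8\ell2^n$. By Proposition~\ref{prop:tree}, it contains $x+M$ for some $x\in B(0,N)$ and $M\in\M_n$. Translates of $\ell$-sparse sets are $\ell$-sparse. A union bound, \eqref{eq:bad} and \eqref{eq:lchoice} now show that for $u\le\bar u$ the probability in \eqref{eq:main} is at most
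\[
(2N+1)^d\,\big(c_3\ell^{d-1}\big)^{2^n}\big(c_4\ell^{-2(d-2)}\big)^{2^n}\le(3N)^d\,2^{-2^n}\le c_1N^de^{-c_2D}.\qedhere
\]
\end{proof}

The parameters were fixed in the order $\ell$, $r$, $\bar u$, and all three depend only on $d$.

\section{Coarse graining}
\label{sec:coarse}

This section is deterministic. We first pass from a separation to a set of crowded sites, and then from a $*$-path to a sparse set.

\begin{proof}[Proof of Proposition~\ref{prop:wall}]
Write $B=B(0,N)$. In this proof, the boundary $\partial A$ and the closure $\overline A$ of a set are taken inside $B$.

Let $A$ be the connected component of $A_1\cup(B\setminus U)$ that contains $A_1$. Then
\begin{equation}
\label{eq:A}
\partial A\subset U\qquad\text{and}\qquad\overline A\cap A_2=\varnothing.
\end{equation}
The first property holds by definition. If the second failed, some path in $A$ would go from $A_1$ to $\overline{A_2}$, which is disjoint from $A_1$. The part of this path after its last visit to $A_1$ avoids $U$ and starts in $\partial A_1$, hence outside $A_2$. Since it ends in $\overline{A_2}$, it meets $\partial A_2$. This contradicts the separation.

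Let $H$ be the connected component of $B\setminus\overline A$ that contains $A_2$, and put $S=\partial H$. The sites of $S$ belong to $\overline A$, and no site of $A$ has a neighbor in $H$. Hence $S\subset\partial A\subset U$. We check the three required properties of $S$.

\smallskip
\emph{The set $S$ is $*$-connected.} The set $B\setminus H$ is the union of the connected set $\overline A$ and the remaining components of $B\setminus\overline A$, each of which has a neighbor in $\overline A$. So $B\setminus H$ is connected, and Lemma~\ref{lem:boundary} applies.

\smallskip
\emph{The diameter of $S$ is at least $D$.} Otherwise, $S$ lies in a box $K=\prod_j[a_j,b_j]$ of diameter smaller than $D$, and $D\le\diam(B)$. The set $B\setminus K$ is the union of the slabs $\{x\in B;\,x_j<a_j\}$ and $\{x\in B;\,x_j>b_j\}$. For each $j$ at least one of the two is non-empty, and non-empty slabs in different directions intersect. Thus $B\setminus K$ is connected. Neither $A_1$ nor $A_2$ fits in $K$, so some path in $B\setminus S$ goes from $A_2\subset H$ to $A_1\subset B\setminus H$. This is impossible, since $S=\partial H$.

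\smallskip
\emph{Every $x\in S$ is crowded in $U$.} Suppose instead that $U\cap B(x,1)\subset\Lambda$, where $\Lambda$ is a line through $x$ parallel to an axis. Let $Q=B(x,1)\cap B$ and $V=Q\setminus\Lambda$. Each side of the box $Q$ has two or three sites. The set $V$ is the product of an interval and a $(d-1)$-dimensional box with one site removed. As $d-1\ge2$, it is connected, and $Q\subset\overline V$.

Since $x$ has a neighbor in $A$, the set $A$ meets $Q\subset\overline V$, that is, $V$ meets $\overline A$. But $V$ avoids $U$, so by \eqref{eq:A} it avoids $\partial A$. Being connected, $V$ is contained in $A$. Therefore $Q\subset\overline V\subset\overline A$, which contradicts the fact that $x$ has a neighbor in $H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Define the gaps $g_n$ and the scales $L_n$ by
\[
g_n=\big\lceil3\ell(3/2)^n\big\rceil,\qquad L_0=0,\qquad L_{n+1}=2L_n+g_n.
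\]
Since $g_k\le4\ell(3/2)^k$, we have $L_n=2^{n-1}\sum_{k<n}2^{-k}g_k\le8\ell2^n$. Let $\M_0=\{\{0\}\}$, and let $\M_{n+1}$ consist of those subsets of $B(0,L_{n+1})$ that can be written as
\begin{equation}
\label{eq:recursion}
M\cup(z+M'),\qquad\text{with }M,M'\in\M_n\text{ and }|z|=L_{n+1}.
\end{equation}

The two parts in \eqref{eq:recursion} lie in $B(0,L_n)$ and $B(z,L_n)$, so they are at distance at least $g_n$. By induction, every $M\in\M_n$ has $2^n$ elements and satisfies, for all $x\in M$,
\[
\sum_{x'\in M\setminus\{x\}}|x-x'|^{2-d}\le\sum_{k<n}2^kg_k^{2-d}\le(3\ell)^{2-d}\sum_{k\ge0}(8/9)^k\le\ell^{2-d}.
\]
Here we used $d\ge4$. Thus $M$ is $\ell$-sparse.

Counting the choices of $z$ gives $\#\M_k\le c(\ell2^k)^{d-1}(\#\M_{k-1})^2$, with $c\ge1$. Hence
\[
2^{-n}\log\#\M_n\le\sum_{k\ge1}2^{-k}\log\big(c(\ell2^k)^{d-1}\big)=\log\big(c\,4^{d-1}\ell^{d-1}\big),
\]
which is the required bound on $\#\M_n$.

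It remains to show that every $*$-path that starts at $0$ and reaches distance $L_n$ contains a member of $\M_n$. This is clear for $n=0$. Assume it for $n$, and consider a $*$-path from $0$, stopped when it first reaches a site $z$ with $|z|=L_{n+1}$. It contains some $M\in\M_n$. Read backwards from $z$, it also contains $z+M'$ for some $M'\in\M_n$. The stopped path lies in $B(0,L_{n+1})$, so $M\cup(z+M')\in\M_{n+1}$.
\end{proof}

\section{Cutting a single trajectory}
\label{sec:single}

In this section we prove Proposition~\ref{prop:single}. We show that the range of the walk is frequently cut by sites that are not crowded.

Extend the walk to a two-sided walk $(X_n)_{n\in\Z}$ with i.i.d.\ increments and $X_0=0$, and denote its law by $P$. We say that $k\in\Z$ is a \emph{cut time} if
\begin{equation}
\label{eq:cut}
|X_j-X_i|\ge2\qquad\text{whenever $i\le k\le j$ and $j-i\ge2$}.
\end{equation}
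This is slightly more than is required in \cite{T11}, (6.1), since we allow $i=k$ or $j=k$. If $k$ is a cut time, then $X_\Z\cap B(X_k,1)=\{X_{k-1},X_k,X_{k+1}\}$, and these three sites are aligned because $|X_{k+1}-X_{k-1}|\ge2$. Moreover, the sets $X_{(-\infty,k)}$ and $X_{(k,\infty)}$ are at distance at least $2$. Therefore, for a cut time $k$,
\begin{equation}
\label{eq:blocks}
\begin{array}{c}
\text{$X_k$ is not crowded in $X_\Z$, and every $*$-path in $X_\Z$ that contains}\\
\text{two sites $X_i$ and $X_j$ with $i<k<j$ also contains $X_k$.}
\end{array}
\end{equation}

\begin{lemma}
\label{lem:cut}
$(d\ge5)$ The probability $p=P[\text{$0$ is a cut time}]$ is positive.
\end{lemma}

\begin{proof}
Let $e_1$ be the first basis vector. We condition on the event $G_m=\{X_j=je_1\text{ for }|j|\le m\}$, which has positive probability. Take $i\le0\le j$ with $n=j-i\ge2$. Among the $n$ steps between times $i$ and $j$, a number $s$ are prescribed by $G_m$ to equal $e_1$. The other $t=n-s$ steps remain independent and uniform.

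If $t=0$, then $|X_j-X_i|=n\ge2$. If $t\ge1$, then $n\ge s\ge m$. In this case $|X_j-X_i|\le1$ is possible only if $t\ge s-1$, which gives $t\ge n/3$. By \eqref{eq:heat}, its conditional probability is then at most $cn^{-d/2}$. There are $n+1$ pairs $(i,j)$ for each $n$, so
\[
P[\text{$0$ is not a cut time}\mid G_m]\le c\sum_{n\ge m}(n+1)\,n^{-d/2}.
\]
As $d\ge5$, this is smaller than $1$ for large $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
Let $\epsilon>0$ and write $T=T_{B(0,\ell r)}$. By Donsker's invariance principle, we can choose first $t>0$ and then $\delta>0$ so that, for all large $r$, with probability at least $1-\epsilon$,
\begin{equation}
\label{eq:donsker}
T\le tr^2,\quad\text{and}\quad|X_j-X_i|<r\ \text{ whenever $0\le i\le j\le tr^2$ and $j-i\le\delta r^2$}.
\end{equation}
By Birkhoff's ergodic theorem for the i.i.d.\ increments, the number of cut times in $[0,n]$ is almost surely $pn+o(n)$. Since $p>0$, the longest subinterval of $[0,n]$ without a cut time has length $o(n)$. Hence, for all large $r$, with probability at least $1-\epsilon$,
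\begin{equation}
\label{eq:gaps}
\text{$(i,j)$ contains a cut time whenever $0\le i\le j\le tr^2$ and $j-i>\delta r^2$}.
\end{equation}

Suppose that \eqref{eq:donsker} and \eqref{eq:gaps} hold, and consider a $*$-path in $X_{[0,T]}$ of diameter at least $r$. It contains sites $X_i$ and $X_j$ with $0\le i<j\le tr^2$ and $|X_j-X_i|\ge r$. By \eqref{eq:donsker} we have $j-i>\delta r^2$, and by \eqref{eq:gaps} there is a cut time $k\in(i,j)$. By \eqref{eq:blocks}, the $*$-path passes through $X_k$, which is not crowded in $X_\Z$ and therefore not crowded in $X_{[0,T]}$.

So, for large $r$, the set $X_{[0,T]}$ is $r$-crowded with probability at most $2\epsilon$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{remark}
We close with two questions that the argument leaves open.

1) Does Proposition~\ref{prop:single} hold for $d=4$? It is the only step that requires $d\ge5$, so a positive answer would extend Theorem~\ref{th:main} to $d=4$ with the same proof.

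2) Does some version of Corollary~\ref{cor:teixeira} hold for $d=3$? In that dimension the entropy $\ell^{d-1}$ and the cost $\ell^{-2(d-2)}$ in \eqref{eq:lchoice} cancel, so even the count in Section~\ref{sec:proof} would have to change.
\end{remark}

\end{document}
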